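\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{{\bar d}}
\newcommand{\Mn}{\mathsf{M}}
\newcommand{\Sn}{\mathsf{S}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\bP}{\boldsymbol{\Pi}}
\DeclareMathOperator{\dv}{div}
\renewcommand{\phi}{\varphi}

\title[A converse to the ergodic theorem]
{A converse to the pointwise ergodic theorem and the universality of irregular sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Borel dynamical systems that have no invariant probability measure. We prove that every such system contains a Borel set whose frequency of visits fails to exist along every orbit. This converse to the ergodic theorem answers a question of Hochman. In fact, for each $\eps>0$ the set can be chosen so that at every point the lower frequency is at most $\eps$ and the upper frequency is at least $1-\eps$, and this holds for free actions of any countable amenable group along any F{\o}lner sequence. The statement is false for $\eps=0$ and for non-invertible maps, and Hochman's companion question about sets of frequency zero has a negative answer. As an application, the irregular set of any non-trivial mixing shift of finite type contains a copy of every Borel system without an invariant probability measure.
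\end{abstract}

\maketitle

\section{Introduction}

Loosely speaking, a point of a dynamical system is \emph{irregular} if the proportion of time that its orbit spends in some set does not settle down to a limit. To be precise, let $(Y,S)$ be a \emph{Borel system}, that is, a Borel automorphism $S$ of a standard Borel space $Y$. For a Borel set $B\subseteq Y$, let $\dv(B)$ be the set of $y\in Y$ for which the sequence
\[
\frac1n\,\bigl|\{0\le i<n: S^iy\in B\}\bigr|
\]
diverges. This set is Borel and invariant. By Birkhoff's theorem it is also \emph{null}, meaning that it has measure zero for every invariant Borel probability measure. A system is called null if it has no such measure at all. The subject of this paper is whether $\dv(B)$ obeys any further restriction.

Sets of irregular points are known to be large and complicated from other points of view. Barreira and Schmeling \cite{BS} showed that in mixing shifts of finite type they have full topological entropy. Ki and Linton \cite{KL} proved that the numbers normal in a given base form a $\bP^0_3$-complete set. Airey, Jackson, Kwietniak and Mance \cite{AJKM} extended this to generic points in subshifts with a feeble form of specification and more than one invariant measure, and proved that the irregular set of such a subshift is $\bS^0_3$-complete (see \cite{DJKM} for non-symbolic systems). Thus every $\bS^0_3$ subset of the Baire space can be reduced to the irregular set. These reductions do not involve any dynamics on their domain. It is natural to ask which systems can be mapped into the irregular set \emph{equivariantly}. Such a system has to be null.

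The problem of whether this is enough goes back to Hochman \cite{Hochman}. Answering a question of Weiss \cite{Weiss}, he proved that every null Borel system has a two-set generator. His proof starts from Nadkarni's theorem \cite{Nadkarni} and divides the system into three invariant parts, each of which needs its own coding. On the first part, some set is visited by every orbit, but with frequency zero. The second part has the form $\dv(B)$. On the third, the frequencies of the atoms of a countable partition add up to less than one. In \cite[\S1.5]{Hochman} he asked whether the first part alone, or the second part alone, can always be taken to be the whole space. He observed that both are possible modulo any single non-singular measure, and that a positive answer to the second question would be a converse to the ergodic theorem. We know of no earlier answer to either question.

Our main result, Theorem~\ref{thm:main}, says that the second question has a positive answer. Every null system contains a Borel set $B$ with $\dv(B)=Y$, and we can make the averages oscillate between $\eps$ and $1-\eps$ at every point. The theorem holds for free actions of all countable amenable groups and for arbitrary F{\o}lner sequences, so it is also a converse to Lindenstrauss's ergodic theorem \cite{Lindenstrauss}. It follows that the sets $\dv(B)$ are exactly the invariant null Borel sets. It also follows that every null system embeds into the irregular set of the full shift, which is a dynamical counterpart of the completeness theorem of \cite{AJKM}. The answer to the first question is negative, by a short Baire category argument.

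The proof shares with \cite{AJKM} the idea of alternating long blocks. There, given $\alpha\in\N^\N$, blocks with two different statistics are concatenated in stages that grow so fast that each stage swamps the earlier ones. The share of the second statistic in stage $n$ is governed by $\alpha(n)$, and the resulting point is irregular exactly when some share recurs infinitely often. We build $B$ in a similar way. At widely separated scales we write stretches of ones inside much longer stretches of zeros. We prepare countably many schemes for doing so, and along each orbit one of them acts infinitely often.

The new difficulty is that an equivariant construction has no origin. Whatever is written at an early scale for the sake of one point reappears all along the orbit, so later scales do not swamp it, and it may use up the room that they need. We must therefore catch every orbit infinitely often while spending a bounded total density. A sequence of sets with bounded total density will be called a \emph{test}. The condition resembles the Carleson condition of harmonic analysis, and we verify it as one does there, by giving each selected set a private part of fixed relative size (see \cite{LN}). For Lebesgue null subsets of $2^\omega$, a covering of a similar kind is provided by Bartoszy\'nski's theorem that every null set is contained in the union of two small sets \cite{Bartoszynski}. His proof uses the measure to choose the scales, and we have no measure. We choose them by a recursion whose failure would reproduce Yablo's paradox \cite{Yablo}. This step was suggested by Moore's recursive proof that free binary systems have no idempotent means \cite{Moore}.

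In \S\ref{sec:voc} we fix notation, construct a hierarchy of scales and define tests. In \S\ref{sec:main} we prove the main theorem and show that it cannot be improved to $\eps=0$. In \S\ref{sec:app} we apply it to divergence sets and irregular sets, and we use continued fractions to show that invertibility is needed.

\section{Vocabulary and notation}\label{sec:voc}

We write $\omega=\{0,1,2,\ldots\}$. In \S\ref{sec:voc} and \S\ref{sec:div}, $G$ is a countably infinite amenable group acting freely by Borel automorphisms on a nonempty standard Borel space $Y$. We fix a \emph{F{\o}lner sequence} $(F_n)$, that is, a sequence of nonempty finite subsets of $G$ such that $|gF_n\triangle F_n|/|F_n|\to0$ for every $g\in G$. We also fix a Borel linear order on $Y$, which makes choices among finitely many points Borel.

\subsection{Averages}
For a bounded function $f$ on $Y$ put
\[
\Mn_nf(y)=\frac1{|F_n|}\sum_{g\in F_n}f(gy),
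\qquad
\dbar(f)=\limsup_{n\to\infty}\ \sup_{y\in Y}\Mn_nf(y).
\]
We identify a set with its indicator function in such expressions. The averages from the introduction correspond to $G=\Z$ and $F_n=\{0,\ldots,n-1\}$. Note that a null Borel system has no periodic points, so it is a free action of $\Z$.

The functional $\dbar$ is monotone and subadditive. For $f\colon Y\to[0,1]$ and $g\in G$ we have
\begin{equation}\label{eq:folner}
|\Mn_n(f\circ g)-\Mn_nf|\le |gF_n\triangle F_n|/|F_n|.
\end{equation}
Consequently $\dbar(\Phi L)\le|\Phi|\,\dbar(L)$ for all $L\subseteq Y$ and all finite $\Phi\subseteq G$.

The main theorem relies on two known results. The first is Nadkarni's theorem \cite{Nadkarni}, in the form given by Becker and Kechris \cite[Chapter~4]{BK}.

\begin{fact}\label{fact:nadkarni}
If the action has no invariant Borel probability measure, then there are Borel injections $\phi_0,\phi_1\colon Y\to Y$ with disjoint ranges such that $\phi_0(y),\phi_1(y)\in Gy$ for all $y$.
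\end{fact}

The second holds because a Borel graph of bounded degree has a proper Borel colouring with finitely many colours \cite[\S4]{KST}.

\begin{fact}\label{fact:colour}
For every finite $\Theta\subseteq G$ there is a finite Borel partition of $Y$ such that, for each atom $P$, the sets $\Theta^{-1}x$ with $x\in P$ are pairwise disjoint.
\end{fact}

\subsection{Tilings}
A \emph{tiling} is a Borel equivalence relation $R$ on $Y$ for which there is a finite set $\Psi\subseteq G$, called a \emph{bound} for $R$, with $[y]_R\subseteq\Psi y$ for all $y$. The classes of $R$ are its \emph{tiles}. We write $\E_Rf(y)$ for the mean of $f$ over $[y]_R$. For a finite set $\Phi\subseteq G$, the \emph{$\Phi$-boundary} of $R$ is
\[
\partial_\Phi R=\{y\in Y:\Phi y\not\subseteq[y]_R\}.
\]

\begin{lem}\label{lem:transport}
For every tiling $R$ we have $\Mn_n(f-\E_Rf)(y)\to0$ as $n\to\infty$, uniformly in $y\in Y$ and $f\colon Y\to[0,1]$. In particular, $\dbar(f)=\dbar(\E_Rf)$.
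\end{lem}

\begin{proof}
Let $\Psi$ be a bound for $R$. For $g\in\Psi$ let $u_g(y)=f(y)/|[y]_R|$ if $gy\in[y]_R$, and $u_g(y)=0$ otherwise. Since the action is free, $\sum_{g\in\Psi}u_g=f$ and $\sum_{g\in\Psi}u_g\circ g^{-1}=\E_Rf$. Now apply \eqref{eq:folner} to each $u_g$.
\end{proof}

The next lemma is a weak form of the Borel version of Ornstein--Weiss quasi-tiling (see \cite{OW,CJKMST}). We include a short proof by the method of conditional expectations.

\begin{lem}\label{lem:tiling}
For every tiling $R$, every finite $\Phi\subseteq G$ and every $\eta>0$ there is a tiling $R'\supseteq R$ with $\dbar(\partial_\Phi R')<\eta$.
\end{lem}

\begin{proof}
We may assume that $\Phi$ contains the identity. Suppose first that $R$ is the equality relation. Since $F_n^{-1}g=(g^{-1}F_n)^{-1}$, we can choose $F=F_n$ so that the sets
\[
\Theta=\bigcup_{g\in\Phi}F^{-1}g,\qquad \Theta_0=\bigcap_{g\in\Phi}F^{-1}g
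\]
satisfy $|\Theta_0|>(1-\eta/2)|\Theta|$. Given a labelling of $Y$ by the numbers $1,\ldots,M$, call $y$ \emph{good} if the least label on $\Theta y$ occurs exactly once there, and at a point of $\Theta_0y$. Take $M$ so large that, when the points of $\Theta y$ get independent uniform labels, $y$ fails to be good with probability less than $\eta$. This probability does not depend on $y$.

We define a Borel labelling on the atoms of the partition from Fact~\ref{fact:colour}, one atom at a time. At each stage let $p(y)$ be the probability that $y$ is not good when the labels still undefined on $\Theta y$ are chosen independently and uniformly. Initially $\dbar(p)<\eta$. Let $P$ be the next atom. The label of $x\in P$ affects $p$ only on $\Theta^{-1}x$, and these sets are pairwise disjoint. The current value of $\sum_{y\in\Theta^{-1}x}p(y)$ is the mean of its $M$ possible new values, so we can give $x$ the least label for which this sum does not increase. Let $Q$ be the tiling whose tiles are the sets $\Theta^{-1}x$ for $x\in P$ and the remaining singletons. Then $\E_Qp$ does not increase, and by Lemma~\ref{lem:transport} neither does $\dbar(p)$. After the last atom, $p$ is the indicator function of the set of points that are not good.

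Let $z(y)$ be the point of $F^{-1}y$ with the least label, with ties broken by the order on $Y$. Declare $y$ and $y'$ to be $R'$-equivalent if $z(y)=z(y')$. Then $FF^{-1}$ is a bound for $R'$. If $y$ is good, then $z(gy)=z(y)$ for all $g\in\Phi$. Hence $\dbar(\partial_\Phi R')<\eta$.

Now let $R$ be arbitrary, with a bound $\Psi$, and let $m(y)$ be the least point of $[y]_R$. Take a tiling $R''$ with $\dbar(\partial_{\Psi\Phi}R'')<\eta$. Declare $y$ and $y'$ to be $R'$-equivalent if $m(y)$ and $m(y')$ are $R''$-equivalent. This is a tiling containing $R$, and $\partial_\Phi R'\subseteq\partial_{\Psi\Phi}R''$.
\end{proof}

\subsection{Scales and tests}\label{sec:scales}
Fix finite sets $\Gamma_0\subseteq\Gamma_1\subseteq\cdots$ whose union is $G$. We choose tilings $R_0\subseteq R_1\subseteq\cdots$ with bounds $\Psi_j$, integers $n_0<n_1<\cdots$, and finite sets $\Phi_0\subseteq\Phi_1\subseteq\cdots$ in $G$. We use the abbreviations
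\[
[y]_j=[y]_{R_j},\quad \E_j=\E_{R_j},\quad W_j=F_{n_j},\quad \Sn_j=\Mn_{n_j},\quad L_{j+1}=\partial_{\Phi_j}R_{j+1}.
\]
The choices are made so that, for all $j,m\in\omega$:
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} $|\Sn_m(f-\E_jf)|\le2^{-m}$ whenever $j\le m$ and $f\colon Y\to[0,1]$;
\item\label{S2} $\Sn_m(\Phi_jL_{j+1})\le2^{-j}$ whenever $j<m$;
\item\label{S3} $\Phi_j\supseteq\Psi_j\cup\Gamma_j\cup W_j\Gamma_j$ and $|\Phi_j|\ge2^{j+1}|\Psi_j|$.
\end{enumerate}
Inequalities between functions are meant to hold at every point.

To see that this is possible, let $R_0$ be the equality relation. Suppose that $R_0,\ldots,R_m$ and $\Phi_0,\ldots,\Phi_{m-1}$ have been chosen, with $\dbar(\Phi_jL_{j+1})<2^{-j}$ for $j<m$. By this and Lemma~\ref{lem:transport}, every large enough $n_m$ satisfies \ref{S1} and \ref{S2}. Next choose $\Phi_m$ as in \ref{S3}. Finally, Lemma~\ref{lem:tiling} gives $R_{m+1}\supseteq R_m$ with $\dbar(L_{m+1})<2^{-m}/|\Phi_m|$, and the induction continues. Note that every $\Phi_j$ contains the identity, because $\Psi_j$ does.

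\begin{defn}\label{def:test}
A \emph{test} is a sequence $(A_j)_{j\in\omega}$ of Borel subsets of $Y$ such that each $A_j$ is a union of $R_j$-tiles and, for some constant $C$,
\[
\sum_{j<m}\Sn_mA_j\le C\qquad\text{for all }m\in\omega.
\]
The test \emph{captures} $y$ if $y\in A_j$ for infinitely many $j$.
\end{defn}

\subsection{Irregular sets}
Let $T$ be a homeomorphism of a compact metric space $X$. The \emph{irregular set} $I(X)$ consists of the points $x$ for which $\frac1n\sum_{i<n}f(T^ix)$ diverges for some continuous $f\colon X\to\mathbb R$. For a two-sided subshift $X$ over a finite or countable alphabet, $I(X)$ consists of the points $x$ such that some block has no frequency in $x_0x_1x_2\ldots$. The two definitions agree when both apply. In either case $I(X)$ is an invariant null Borel set.

An \emph{embedding} of one Borel system into another is an injective equivariant Borel map, and a \emph{Borel conjugacy} is a bijective embedding. By the usual Cantor--Bernstein argument, two systems that embed into each other are Borel conjugate.

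\section{Main results}\label{sec:main}

\subsection{Divergence at every point}\label{sec:div}

\begin{thm}\label{thm:main}
Let $G$ be a countably infinite amenable group with a F{\o}lner sequence $(F_n)$. Assume that $G$ acts freely by Borel automorphisms on a standard Borel space $Y$, with no invariant Borel probability measure. Then for every $\eps>0$ there is a Borel set $B\subseteq Y$ such that every $y\in Y$ satisfies
\begin{equation}\label{eq:osc}
\liminf_{n\to\infty}\frac{|\{g\in F_n:gy\in B\}|}{|F_n|}\le\eps
\quad\text{and}\quad
\limsup_{n\to\infty}\frac{|\{g\in F_n:gy\in B\}|}{|F_n|}\ge1-\eps.
\end{equation}
In particular, every null Borel system $(Y,S)$ has a Borel set $B$ with $\dv(B)=Y$.
\end{thm}

\begin{proof}
Fix $\eps>0$ and the scales of \S\ref{sec:scales}. We make two claims.
\begin{enumerate}[label=(\Alph*)]
\item\label{claim:A} There are countably many tests such that every orbit contains a point captured by one of them.
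\item\label{claim:B} For every test there are finitely many pairs $(Y',B')$ of Borel sets such that each $Y'$ is invariant, the sets $Y'$ cover all captured points, and \eqref{eq:osc} holds with $B'$ in place of $B$ at every $y\in Y'$.
\end{enumerate}
The theorem follows from them. Indeed, they give a sequence of pairs $(Y^{(l)},B^{(l)})$ as in \ref{claim:B} with $\bigcup_lY^{(l)}=Y$. We may shrink the invariant sets $Y^{(l)}$ to make them disjoint, and then $B=\bigcup_l(B^{(l)}\cap Y^{(l)})$ is as required.

\begin{proof}[Proof of Claim \ref{claim:A}]
The first test takes care of the boundaries. Its $j$th set is the union of the $R_j$-tiles that meet $L_{j+1}$. This set lies in $\Phi_jL_{j+1}$ by \ref{S3}, so by \ref{S2} we have a test with $C=2$. Let $Y_0$ be the invariant Borel set of points whose orbit contains no point captured by this test. If $y\in Y_0$, then $\Phi_jy\subseteq[y]_{j+1}$ for all large $j$, and so $\bigcup_j[y]_j=Gy$. From now on all points are taken from $Y_0$.

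\smallskip\noindent\emph{Step 1: quantiles.}
Take $\phi_0,\phi_1$ from Fact~\ref{fact:nadkarni}. Let $c(x)$ be the least $j$ such that both $\phi_0(x)$ and $\phi_1(x)$ lie in $[x]_j$. The maps $\phi_0$ and $\phi_1$ send $\{x\in[y]_m:c(x)\le m\}$ injectively onto disjoint subsets of $[y]_m$. Therefore
\begin{equation}\label{eq:half}
|\{x\in[y]_m:c(x)\le m\}|\le\tfrac12|[y]_m|.
\end{equation}
For $k\in\omega$ put $p_k=\frac12+2^{-k-1}$. Let $q_k(y,j)$ be the least $r\in\omega$ such that
\begin{equation}\label{eq:quantile}
|\{x\in[y]_m:c(x)\le r\}|\ge p_k|[y]_m|\quad\text{for some }m\ge j.
\end{equation}
The number $q_k(y,j)$ is finite, is a Borel function of $y$, and depends on $y$ only through $[y]_j$. It is nondecreasing in $j$ and nonincreasing in $k$. By \eqref{eq:half} we have $q_k(y,j)>j$. It follows that
\[
N_k(y,j)=\{m\ge j:q_{k+1}(y,m)\le q_k(y,j)\}
\]
is a finite interval of integers with least element $j$.

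\smallskip\noindent\emph{Step 2: the recursion.}
We define integers $h_k(y,j)\ge k$ by the rule
\[
h_k(y,j)=
\begin{cases}
h_{k+1}(y,j),&\text{if }q_k(y,j)>k\text{ and }h_{k+1}(y,\cdot)\text{ is constant on }N_k(y,j),\\
k,&\text{otherwise.}
\end{cases}
\]
This is a legitimate recursion on the integer $q_k(y,j)-k$. When that integer is not positive, the rule gives the value $k$ outright. When it is positive, the rule consults only values $h_{k+1}(y,m)$ with $m\in N_k(y,j)$, and for these
\[
q_{k+1}(y,m)-(k+1)<q_k(y,j)-k.
\]
The same induction shows that $h_k(y,j)\ge k$, that $h_k(y,j)$ is Borel in $y$, and that it depends on $y$ only through $[y]_j$.

Say that $j$ is \emph{$k$-calm for $y$} if $h_{k+1}(y,\cdot)$ is constant on $N_k(y,j)$. We assert that for each $y$ there is a $k$ such that
\begin{equation}\label{eq:yablo}
\begin{gathered}
h_{k+1}(y,\cdot)\text{ is not eventually constant,}\\
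\text{and infinitely many $j$ are $k$-calm for $y$.}
\end{gathered}
\end{equation}
Suppose that there is no such $k$. If $h_{k+1}(y,\cdot)$ is eventually constant, then all large $j$ are $k$-calm and satisfy $q_k(y,j)>k$, so $h_k(y,\cdot)$ is eventually equal to the same constant. If $h_{k+1}(y,\cdot)$ is not eventually constant, then only finitely many $j$ are $k$-calm, so $h_k(y,\cdot)$ is eventually equal to $k$. Either way $h_k(y,\cdot)$ is eventually constant, and this holds for every $k$. Hence the first case occurs for every $k$, and all the sequences $h_k(y,\cdot)$ have the same eventual value. That value is at least $k$ for every $k$, which is absurd.

\smallskip\noindent\emph{Step 3: the tests.}
Say that $j$ is \emph{$k$-selected for $y$} if it is $k$-calm and there is no $k$-calm $m>j$ such that $h_{k+1}(y,\cdot)$ is constant on $[j,m]$. Let $A^k_j$ be the set of $y\in Y_0$ for which $j$ is $k$-selected. It is a Borel union of $R_j$-tiles.

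Let $y$ and $k$ satisfy \eqref{eq:yablo}. The maximal intervals on which $h_{k+1}(y,\cdot)$ is constant are finite, so infinitely many of them contain a $k$-calm integer. The last $k$-calm integer in each of these is $k$-selected. Thus $y\in A^k_j$ for infinitely many $j$. It remains to prove that $(A^k_j)_{j\in\omega}$ is a test for each $k$. Fix $k$, and define the private parts
\[
D_j=\{x\in A^k_j:\ q_{k+1}(x,j)\le c(x)\le q_k(x,j)\}.
\]

The sets $D_j$ are pairwise disjoint. To see this, let $j<m$ both be $k$-selected for $x$. Since $m$ is $k$-calm, $h_{k+1}(x,\cdot)$ is not constant on $[j,m]$. But it is constant on the interval $N_k(x,j)$, so $m\notin N_k(x,j)$. This means that $q_{k+1}(x,m)>q_k(x,j)$, and so $x\notin D_j\cap D_m$.

Next let $y\in A^k_j$. We have $q_k(y,j+1)>q_k(y,j)$. Otherwise these two numbers would be equal, which gives $j+1\in N_k(y,j)$ and $N_k(y,j+1)\subseteq N_k(y,j)$. Then $j+1$ would be $k$-calm with $h_{k+1}(y,j+1)=h_{k+1}(y,j)$, and $j$ would not be $k$-selected. So for $r=q_k(y,j)$ the inequality in \eqref{eq:quantile} must hold with $m=j$. That is, at least $p_k|[y]_j|$ points $x$ of $[y]_j$ have $c(x)\le q_k(y,j)$. By the minimality of $q_{k+1}(y,j)$, fewer than $p_{k+1}|[y]_j|$ points $x$ of $[y]_j$ have $c(x)<q_{k+1}(y,j)$. Since $p_k-p_{k+1}=2^{-k-2}$, we conclude that
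\[
\one_{A^k_j}\le2^{k+2}\,\E_j\one_{D_j}.
\]
Using \ref{S1} and the disjointness of the $D_j$, we obtain
\[
\sum_{j<m}\Sn_mA^k_j\le2^{k+2}\sum_{j<m}\bigl(\Sn_mD_j+2^{-m}\bigr)\le2^{k+2}(1+m2^{-m})\le2^{k+3}.
\]
Hence $(A^k_j)_{j\in\omega}$ is a test, and these tests together capture every point of $Y_0$.
\renewcommand*{\qedsymbol}{(Claim \ref{claim:A} $\blacksquare$)}
\end{proof}

\begin{proof}[Proof of Claim \ref{claim:B}]
Let $(A_j)$ be a test with constant $C$. Choose integers $K\ge1$ and $j_0\ge5$ such that
\begin{equation}\label{eq:constants}
\frac{C+1}{K}+2^{6-j_0}\le\eps.
\end{equation}

\smallskip\noindent\emph{Step 1: thinning.}
For each $j\ge1$ we split $Y$ into Borel sets $P_{j,1},\ldots,P_{j,K}$, each a union of $R_{j-1}$-tiles. Inside an $R_j$-tile $T$ we go through the $R_{j-1}$-tiles in the order of their least points, and put each one into the first of the $K$ parts that currently has the fewest points of $T$. Every part then receives at most $|T|/K+|\Psi_{j-1}|$ points of $T$. If $T\not\subseteq L_j$, then $T$ contains a set of the form $\Phi_{j-1}y$, so $|T|\ge2^j|\Psi_{j-1}|$ by \ref{S3}. Hence for every union $A$ of $R_j$-tiles and every $s$ we have
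\[
\E_j\one_{A\cap P_{j,s}}\le\tfrac1K\one_A+2^{-j}+\one_{L_j}.
\]
Let $2\le j\le m$. Since $A\cap P_{j,s}$ is a union of $R_{j-1}$-tiles,
\[
\Phi_{j-2}(A\cap P_{j,s})\subseteq(A\cap P_{j,s})\cup\Phi_{j-2}L_{j-1}.
\]
By \ref{S2} we have $\Sn_mL_j\le2^{1-j}$ and $\Sn_m(\Phi_{j-2}L_{j-1})\le2^{2-j}$. Together with \ref{S1}, this gives
\begin{equation}\label{eq:thin}
\Sn_m\bigl(\Phi_{j-2}(A\cap P_{j,s})\bigr)\le\tfrac1K\Sn_mA+2^{3-j}.
\end{equation}

\smallskip\noindent\emph{Step 2: writing the set.}
Fix $r\in\{0,\ldots,4\}$ and $s,t\in\{1,\ldots,K\}$, and let $J=\{j\ge j_0:j\equiv r\bmod5\}$. For $j\in J$ put
\begin{gather*}
X_j=A_j\cap P_{j,s}\cap P_{j-2,t},\\
V_j=\Phi_{j-4}X_j,\qquad
U_j=\Phi_{j-2}(A_j\cap P_{j,s}),\qquad
O_j=\bigcup_{i\in J,\ i<j}U_i.
\end{gather*}
Note that $V_j\subseteq U_j$. At stage $j$ we write ones on $V_j$ and zeros on the rest of $U_j$, leaving alone the set $O_j$ on which we have already written. In other words, we define
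\[
B'=\bigcup_{j\in J}(V_j\setminus O_j),
\]
so that
\begin{equation}\label{eq:sandwich}
V_j\setminus O_j\subseteq B'\qquad\text{and}\qquad B'\cap U_j\subseteq O_j\cup V_j.
\end{equation}
Let $Y'$ be the union of the orbits of those points that lie in $X_j$ for infinitely many $j\in J$. This is an invariant Borel set. By the pigeonhole principle, every captured point belongs to $Y'$ for at least one of the $5K^2$ choices of $(r,s,t)$.

\smallskip\noindent\emph{Step 3: the averages.}
Let $j\in J$ and $m\in\{j-4,j-2\}$. Every $i\in J$ with $i<j$ is less than $m$. So \eqref{eq:thin} and Definition~\ref{def:test} give
\begin{equation}\label{eq:old}
\Sn_mO_j\le\frac CK+2^{4-j_0}.
\end{equation}
Also $V_j\subseteq\Phi_{j-4}P_{j-2,t}$. Applying \eqref{eq:thin} with $A=Y$, and with $j-2$ in place of both $j$ and $m$, we get
\begin{equation}\label{eq:new}
\Sn_{j-2}V_j\le\frac1K+2^{5-j_0}.
\end{equation}

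Now take a point of $Y'$ and write it as $gy$, where $y\in X_j$ for infinitely many $j\in J$. Consider any such $j$ that is large enough for $g$ to belong to $\Gamma_{j-4}$. By \ref{S3},
\[
W_{j-4}\,gy\subseteq\Phi_{j-4}y\subseteq V_j
\qquad\text{and}\qquad
W_{j-2}\,gy\subseteq\Phi_{j-2}y\subseteq U_j.
\]
Therefore \eqref{eq:sandwich}, \eqref{eq:old}, \eqref{eq:new} and \eqref{eq:constants} yield
\begin{align*}
\Sn_{j-4}B'(gy)&\ge1-\Sn_{j-4}O_j(gy)\ge1-\eps,\\
\Sn_{j-2}B'(gy)&\le\Sn_{j-2}O_j(gy)+\Sn_{j-2}V_j(gy)\le\eps.
\end{align*}
This happens for infinitely many $j$, so \eqref{eq:osc} holds for $B'$ at $gy$.
\renewcommand*{\qedsymbol}{(Claim \ref{claim:B} $\blacksquare$)}
\end{proof}

Both claims are proved, and so is the theorem.
\end{proof}

\subsection{Sets of frequency zero}
Hochman's first question asks whether every null system has a Borel set that meets each orbit and is visited by each orbit with frequency zero. The following example shows that it need not. It also shows that Theorem~\ref{thm:main} fails for $\eps=0$.

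\begin{prop}\label{prop:odometer}
There is a null Borel system $(Y,S)$ with the following properties, where the averages are taken over $F_n=\{0,\ldots,n-1\}$.
\begin{enumerate}[label=(\alph*)]
\item\label{odo-a} If a Borel set $A$ meets every orbit, then $\liminf_n\Mn_nA(y)>0$ for some $y$.
\item\label{odo-b} No Borel set $B$ satisfies $\liminf_n\Mn_nB(y)=0$ and $\limsup_n\Mn_nB(y)=1$ for all $y$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $S$ be the map $x\mapsto x+1$ on the group $\Z_2$ of dyadic integers. Take a dense $G_\delta$ set of Haar measure zero, and let $Y$ be the intersection of its images under all powers of $S$. Then $Y$ is comeagre and invariant. It is null because Haar measure is the only invariant probability measure on $\Z_2$.

Let $A\subseteq Y$ be a non-meagre Borel set. It is comeagre in some coset of $2^s\Z_2$. So for comeagre many $y\in Y$, every visit of the orbit of $y$ to that coset is a visit to $A$, and $\liminf_n\Mn_nA(y)\ge2^{-s}$. A set that meets every orbit is non-meagre, which proves \ref{odo-a}. For \ref{odo-b}, note that one of $B$ and $Y\setminus B$ is non-meagre.
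\end{proof}

\section{Examples and applications}\label{sec:app}

\subsection{Divergence sets}
We can now describe the exceptional sets in Birkhoff's theorem completely.

\begin{cor}
Let $(Y,S)$ be a Borel system and let $D\subseteq Y$. Then $D=\dv(B)$ for some Borel set $B$ if and only if $D$ is Borel, invariant and null.
\end{cor}

\begin{proof}
Necessity follows from the ergodic theorem. For sufficiency, apply Theorem~\ref{thm:main} to $(D,S)$ to get $B\subseteq D$ with divergent averages on $D$. Outside $D$ all averages of $B$ vanish.
\end{proof}

A F{\o}lner sequence is \emph{tempered} if the ratios $|\bigcup_{i<n}F_i^{-1}F_n|/|F_n|$ are bounded. Lindenstrauss \cite{Lindenstrauss} proved that along such a sequence the averages of an integrable function converge almost everywhere, for every action that preserves a probability measure. Combining this with Theorem~\ref{thm:main} gives a criterion for the existence of an invariant measure.

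\begin{cor}
Let $G$ be a countably infinite amenable group with a tempered F{\o}lner sequence. A free Borel action of $G$ on a standard Borel space $Y$ has an invariant Borel probability measure if and only if for every Borel set $B\subseteq Y$ there is a point $y$ at which $\Mn_nB(y)$ converges.
\end{cor}

\subsection{Universality of the irregular set}
Hochman's theorem implies that there is a null system into which all null systems embed, and that it is unique up to Borel conjugacy (see \cite[\S3]{Boyle}). We show that for many familiar systems the irregular set is this universal object.

Besides Theorem~\ref{thm:main}, we use three published results. First, every null Borel system has a two-set generator, that is, it embeds into $\{0,1\}^\Z$ \cite[Theorem~1.1]{Hochman}. Second, for every $L\ge1$, a Borel system without periodic points has a Borel set $M$ that every orbit visits with gaps $L$ or $L+1$ in both directions \cite[\S3.3]{Hochman}. The third is Krieger's embedding theorem \cite[\S10.1]{LM}. It says that a subshift embeds topologically into a mixing shift of finite type $\Sigma$ if it has smaller entropy than $\Sigma$ and, for each $n$, has no more points of least period $n$ than $\Sigma$.

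\begin{thm}\label{thm:universal}
Let $X$ be a compact metric system, or a two-sided subshift over a finite or countable alphabet. Assume that $X$ contains a topologically conjugate copy of a mixing shift of finite type $\Sigma$ with more than one point. Then a Borel system embeds into $I(X)$ if and only if it is null. Hence $I(X)$ is Borel conjugate to the universal null system.
\end{thm}

\begin{proof}
Since $I(X)$ is null, so is every system that embeds into it. For the converse, let $\Sigma_L\subseteq\{0,\ldots,4\}^\Z$ be the subshift in which nonzero symbols occur with gaps $L$ or $L+1$. Its entropy is at most $(\log8)/L$. It has no points of period less than $L$, and at most $n8^{n/L}$ points of period $n$. The entropy $h$ of $\Sigma$ is positive, and $\Sigma$ has at least $e^{hn/2}$ points of least period $n$ for all large $n$. So for large $L$, Krieger's theorem embeds $\Sigma_L$ topologically into $\Sigma$, and hence into $X$.

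This embedding sends $I(\Sigma_L)$ into $I(X)$. Indeed, the indicator function of a cylinder of $\Sigma_L$ becomes a continuous function on a compact invariant subset of $X$. If $X$ is compact, this function extends continuously to $X$. If $X$ is a subshift, it is the restriction of a finite sum of indicator functions of cylinders. It therefore suffices to embed a given null system $(Y,S)$ into $I(\Sigma_L)$.

Take a Borel set $M\subseteq Y$ visited with gaps $L$ or $L+1$, and let $S_M$ be its first return map. The system $(M,S_M)$ is null, because the return time is bounded and so an invariant probability measure for $S_M$ would produce one for $S$. Let $\{H,M\setminus H\}$ be a generator for $(M,S_M)$. By Theorem~\ref{thm:main} there is a Borel set $B\subseteq M$ whose $S_M$-averages diverge at every point of $M$. Define $\pi\colon Y\to\Sigma_L$ by
\[
\pi(y)_n=
\begin{cases}
1+\one_H(S^ny)+2\cdot\one_B(S^ny),&\text{if }S^ny\in M,\\
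0,&\text{otherwise.}
\end{cases}
\]
This map is Borel and equivariant. The sequence $\pi(y)$ determines the first time $n\ge0$ at which $y'=S^ny$ lies in $M$. It also determines the $S_M$-itinerary of $y'$ with respect to the generator. So it determines $y$, and $\pi$ is injective.

Suppose that every symbol has a frequency in $\pi(y)$. Then the orbit of $y$ visits both $B$ and $M$ with a frequency, and the latter is at least $1/(L+1)$. The $S_M$-averages of $B$ at $y'$ then converge to the ratio of these two frequencies, contrary to the choice of $B$. Hence $\pi(y)\in I(\Sigma_L)$.
\end{proof}

The theorem covers the two-sided versions of the shift spaces behind the numeration systems in \cite{AJKM}. Base $r$ expansions, generalised L\"uroth series and continued fractions give full shifts over finite or countable alphabets. For every $\beta>1$, the two-sided $\beta$-shift contains the mixing shift of finite type of all $0$--$1$ sequences in which any two ones are separated by at least $N$ zeros, provided that $N$ is large.

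\subsection{Continued fractions and invertibility}
Theorem~\ref{thm:main} has no analogue for non-invertible maps. The reason is the Galvin--Prikry theorem \cite{GP}: for every Borel family of infinite subsets of $\N=\{1,2,\ldots\}$, there is an infinite set whose infinite subsets either all belong to the family or all lie outside it. We use it as it was used for the shift graph in \cite{KST}.

\begin{prop}
Let $T$ be the continued fraction map, and let $Z$ be the set of irrationals in $(0,1)$ with strictly increasing partial quotients. Then $T(Z)\subseteq Z$, and $Z$ carries no $T$-invariant probability measure. However, for every Borel set $B\subseteq Z$ there is a point of $Z$ whose forward orbit lies entirely in $B$ or entirely in $Z\setminus B$.
\end{prop}

\begin{proof}
The first partial quotient increases strictly along every orbit in $Z$, so by Poincar\'e recurrence there is no invariant probability measure. Identify each point of $Z$ with its set of partial quotients. Then $Z$ becomes the space of infinite subsets of $\N$, and $T$ deletes the least element. The set that the Galvin--Prikry theorem provides for $B$ is the required point.
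\end{proof}

\section{Concluding remarks}
The proof of Theorem~\ref{thm:main} does not use the generator theorem. Hence, as Hochman anticipated, his coding of the sets $\dv(B)$ is enough to produce a finite generator for every null system, and the other two codings in \cite{Hochman} can be dispensed with.

For $G=\Z$ freeness is automatic. For other amenable groups we used it essentially, most visibly in the thinning step, where the tiles of one scale have to contain many tiles of the previous scale. We do not know which non-free actions satisfy the conclusion of Theorem~\ref{thm:main}. Our argument also says nothing about non-amenable groups. It would be interesting to know whether the pointwise ergodic theorems for free groups have a converse of the same kind.

\end{document}
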